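# Almost-circular random normal matrices without symmetry, and universality at non-analytic edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun and Seo found the scaling limits and the extreme moduli of rotation-invariant normal matrix ensembles concentrated in an annulus of width $1/n$. We remove the symmetry. The band may follow any finite system of disjoint $C^2$ Jordan curves, and its density, transversal profile and hard walls may vary along the curves. We obtain the local kernel with a power-saving relative error on a growing window, and prove Poisson limits for the extreme particles. Both results follow from one local criterion. The same criterion gives soft, soft/hard and hard edge universality for fixed potentials without real-analyticity.

## 1. Introduction

Let $Q_n:\mathbb C\to\mathbb R\cup\{+\infty\}$. We study $n$ points with joint density proportional to
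$$\prod_{j<k}|\zeta_j-\zeta_k|^2\prod_j e^{-nQ_n(\zeta_j)}$$
with respect to Lebesgue measure. We always assume that the space $\mathcal P_n$ of polynomials of degree $<n$ lies in $L^2(e^{-nQ_n}d^2\zeta)$, and we let $K_n$ be its reproducing kernel. The points form a determinantal process with kernel and intensity
$$\mathbf K_n(\zeta,\eta)=K_n(\zeta,\eta)e^{-n(Q_n(\zeta)+Q_n(\eta))/2},\qquad \mathbf R_n(\zeta)=\mathbf K_n(\zeta,\zeta).$$

### Previous results

*Thin annuli.* For radial $Q_n$ whose droplet is an annulus of width of order $1/n$, Ameur and Byun [AB] showed that the local limit is the kernel of Fyodorov, Khoruzhenko and Sommers [FKS]. Byun and Seo [BS] treated confinement parameters and hard walls. They also proved Gumbel and exponential laws for the extreme moduli. Their proofs use that the orthogonal polynomials are monomials. Nagao [N1, N2] treated certain elliptic annuli and certain weights with discrete rotational symmetry, again through explicit orthogonal polynomials.

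Bulk universality for the related almost-Hermitian gas, a question left open in [AB], is the subject of a recent preprint of Ameur [A]. I could not consult its full text, and I claim no novelty for that case.

*Edges for a fixed potential.* Hedenmalm and Wennman [HW] proved soft edge universality when the potential is real-analytic near an analytic Jordan boundary. Cronvall and Wennman [CW] extended this to droplets with several components, and to hard and soft/hard edges. They assume that the potential and the interfaces are real-analytic, and that the Frostman inequality is strict off the droplet. For weights that do not vary with $n$, hard edge limits under finite smoothness are known; see [Hü] and its references.

### What is new

* **Theorem A** extends the scaling limits of [BS] to general curves and general non-radial profiles, with a rate.
* **Theorem B** extends the extreme value laws of [BS] to joint Poisson limits in the same setting. The $\log\log n$ term in the centring of the farthest particle has coefficient $1$ in the radial case. Without symmetry the values $5/4$ and $3/2$ also occur.
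* **Theorem C** gives the three limits of [CW], with a rate, for $C^{1,\alpha}$ interfaces and $C^{2,\alpha}$ potentials ($C^2$ at a hard edge). For a free droplet, nothing is assumed about its shape away from the point considered.

All three follow from the local criterion in Theorem D.

Bounding a kernel from both sides through its extremal property and Paley–Wiener theory is a strategy from [LL] and [CW]. The new step is that an estimate of $K_n(\zeta,\zeta)$ up to a power of $n$ improves itself to sharp asymptotics, because $K_n$ can be used to solve the $\bar\partial$-equation.

## 2. Statements

We write $z=x+iy$, $y_+=\max(y,0)$ and $\Delta=\partial\bar\partial$. Hölder exponents lie in $(0,1)$.

### 2.1 Model kernels

A *model* consists of an interval $Y=(b_1,b_2)$, possibly unbounded, a Borel function $W:\mathbb R\to\mathbb R$, and one of the following choices.

* **Band model:** $\phi(y)=a|y|$ and $I=(-a,a)$, with $a>0$.
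* **Edge model:** $\phi(y)=y_+^2$ and $I=(0,\infty)$. Here we require $b_2=\infty$ and $W=0$ on $[0,\infty)$.

Put $q=2\phi+W$ and
$$M(\xi)=\int_Y e^{2\xi y-q(y)}dy,\qquad k(z,w)=\frac1{2\pi}\int_I\frac{e^{-i\xi(z-\bar w)}}{M(\xi)}\,d\xi. \tag{1}$$

Given $p\in\mathbb C$, a complex scale $\ell\ne0$ and a polynomial $h$, set
$$k_n(z,w)=|\ell|^2K_n(p+\ell z,p+\ell w)e^{-h(z)-\overline{h(w)}},\qquad d\nu_n=e^{2\operatorname{Re}h(z)-nQ_n(p+\ell z)}d^2z .$$
Then $k_n$ is the reproducing kernel of $H_n=e^{-h}\mathcal P_n\subset L^2(\nu_n)$. It is the correlation kernel, relative to $\nu_n$, of the rescaled points $(\zeta_j-p)/\ell$.

We say that the ensemble *converges at $(p,\ell)$ to the model* if, for some $c>0$ and some polynomials $h=h_n$, the following hold for $|z|,|w|\le n^c$. First,
$$|k_n(z,w)-k(z,w)|\le Cn^{-c}\sqrt{k(z,z)k(w,w)}. \tag{2}$$
Second, $\nu_n$ has density $e^{-q(y)}\mathbf 1_Y(y)(1+O(n^{-c}))$ wherever $\operatorname{dist}(y,\partial Y)>n^{-c}$.

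In particular, off the walls, all rescaled correlation functions converge to $\det[k(z_i,z_j)]\prod_j (e^{-q}\mathbf 1_Y)(\operatorname{Im}z_j)$.

### 2.2 Bands around curves

Let $\Gamma$ be a finite union of disjoint $C^2$ Jordan curves, with arclength $ds$ and a continuous unit normal $\mathbf n(s)$. Let $\rho\,ds$ be a probability measure on $\Gamma$ with $\rho$ positive and Hölder continuous. Put
$$U(\zeta)=\int_\Gamma\log|\zeta-s|\,\rho(s)\,ds+\text{const},\qquad W_n=n(Q_n-2U),\qquad a(s)=\pi\rho(s).$$
We call $(Q_n)$ a *band ensemble* if the following hold for some $\gamma,C>0$.

**(B1)** For $s\in\Gamma$ and $|y|\le n^\gamma$,
$$W_n\Big(s+\frac yn\mathbf n(s)\Big)=\begin{cases}W(s,y)+O(n^{-\gamma}),& b_1(s)<y<b_2(s),\\ +\infty,&\text{otherwise.}\end{cases}$$
Here $b_1\le-\gamma$ and $b_2\ge\gamma$, and each $b_i$ is Hölder continuous or identically infinite. The profile satisfies $|y|/C-C\le W(s,y)\le C(1+y^2)$ and
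$$|W(s,y)-W(s',y')|\le C(1+|y|+|y'|)^C\,(|s-s'|+|y-y'|)^\gamma .$$

**(B2)** $W_n(\zeta)\ge C^{-1}n\log(1+\operatorname{dist}(\zeta,\Gamma))-C$ on $\mathbb C$.

Let $M_s$ and $k_s$ be given by (1) for the band model with data $a(s)$, $W(s,\cdot)$ and $Y_s=(b_1(s),b_2(s))$.

**Theorem A.** *A band ensemble converges at $(s,-i\mathbf n(s)/n)$ to this model, uniformly in $s\in\Gamma$. Moreover, uniformly for $s\in\Gamma$ and $|y|\le n^c$,*
$$\mathbf R_n\Big(s+\frac yn\mathbf n(s)\Big)=n^2\mathcal R(s,y)\,(1+O(n^{-c})), \tag{3}$$
*where*
$$\mathcal R(s,y)=\mathbf 1_{Y_s}(y)\,\frac{e^{-2a(s)|y|-W(s,y)}}{2\pi}\int_{-a(s)}^{a(s)}\frac{e^{2\xi y}}{M_s(\xi)}\,d\xi .$$
*The data $W,b_1,b_2$ may depend on $n$, provided the bounds above are uniform.*

**Example 1: non-radial potentials.** Let $Q_n=V+nH$. Assume that $V\in C^2(\mathbb C)$ with $\liminf_{\zeta\to\infty}V/\log|\zeta|^2>1$. Assume that $H\in C^3(\mathbb C)$ vanishes on $\Gamma$ and satisfies $H\ge C^{-1}\min(\operatorname{dist}(\cdot,\Gamma)^2,1)$. Suppose that the equilibrium measure of $V|_\Gamma$ has a positive Hölder density $\rho$, so that $V=2U$ on $\Gamma$.

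Taylor's formula and (10) below give (B1) and (B2), with $Y_s=\mathbb R$ and
$$W(s,y)=\frac{y^2}{2v(s)^2}+g(s)y-2a(s)|y|,\qquad v=(\partial_{\mathbf n}^2H)^{-1/2},$$
for a Hölder function $g$. Thus $q$ is quadratic and the limit is the kernel of [FKS]. One may also add hard walls at any Hölder heights $b_1(s)<0<b_2(s)$.

**Example 2: the ensembles of [BS].** There $Q_n=g_n(|\zeta|)$ is subharmonic, $g_n(1)=0$, $g_n'(1)=1$, $|g_n'''|\le Cn$ near $1$, and $\varrho_n^2=n/\Delta Q_n(1)$ has a positive limit. Take the unit circle, $U=\log_+|\zeta|$ and $a=\frac12$. With confinement parameters $\mathbf c_1,\mathbf c_2$, Taylor's formula gives (B1) with
$$W=\frac{2y^2}{\varrho_n^2}-|y|+\frac{2(\mathbf c_i-1)}{\varrho_n^2}\Big(|y|-\frac{\varrho_n^2}4\Big)_+^2,$$
where $i=1$ for $y<0$ and $i=2$ for $y>0$. Convexity of $t\mapsto g_n(e^t)$ gives (B2). Hard cuts correspond to finite $b_i$, after a dilation by $1+O(1/n)$ if the cuts do not straddle the unit circle. So Theorem A contains the scaling limits of [BS].

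### 2.3 Extreme particles

Consider a band ensemble whose data $W,b_1,b_2$ do not depend on $n$. We will see that, with probability tending to one, every particle has the form $\zeta_j=s_j+y_j\mathbf n(s_j)/n$ with $|y_j|\le n^c$.

**Theorem B.**

*(i) Suppose that $b_2=\infty$ and that, for $y\ge C$,*
$$W(s,y)=\frac{(y-m(s))^2}{2v(s)^2}+\omega(s),$$
*with $m$, $\omega$ and $v>0$ continuous. Put*
$$\vartheta(s)=\frac{e^{-\omega(s)}}{8\pi M_s(a(s))},\qquad t_j=\frac12\Big(\frac{y_j-m(s_j)}{v(s_j)}\Big)_+^2-\log n+\log\log n .$$
*Then $\{(s_j,t_j)\}$ converges in law, on $\Gamma\times(-\infty,\infty]$, to the Poisson process of intensity $\vartheta(s)e^{-t}ds\,dt$.*

*(ii) In the setting of (i), for every real $u$,*
$$\mathbb P\Big(\max_j y_j\le m_*+v_*\sqrt{2(\log n-\tau\log\log n+\log B+u)}\Big)\to e^{-e^{-u}}$$
*in each of the following cases. A star denotes the value at $s_*$, and primes are arclength derivatives.*

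1. *$m=m_*$ and $v=v_*$ are constant. Then $\tau=1$ and $B=\int_\Gamma\vartheta\,ds$.*
2. *$v$ is constant, and $m\in C^2$ has a unique maximum point $s_*$, with $m_*''<0$. Then $\tau=\frac54$ and $B=2^{1/4}\vartheta_*\sqrt{\pi v_*/|m_*''|}$.*
3. *$m\in C^1$, and $v\in C^2$ has a unique maximum point $s_*$, with $v_*''<0$. Then $\tau=\frac32$ and*
$$B=\vartheta_*\sqrt{\pi v_*/|v_*''|}\;\exp\frac{(m_*')^2}{2v_*|v_*''|}.$$

*(iii) If $b_2$ is finite, then $\{(s_j,\,n(b_2(s_j)-y_j))\}$ converges in law to the Poisson process on $\Gamma\times[0,\infty)$ of intensity $\mathcal R(s,b_2(s)-)\,ds\,dt$.*

*Reversing $\mathbf n$ gives the corresponding statements for the other side of $\Gamma$. When each side satisfies (i) or (iii), the two processes converge jointly to independent limits.*

In Example 1 one finds $\vartheta=1/(8\pi\sqrt{2\pi}\,v)$. The proof is uniform in the parameters of Example 2. Hence case 1 of (ii), together with (iii), recovers the Gumbel and exponential laws of [BS], with $\varrho_n$ in the normalisation.

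### 2.4 Edges for a fixed potential

Let $Q\in C^2(\mathbb C)$ satisfy $\liminf_{\zeta\to\infty}Q/\log|\zeta|^2>1$. Let $\Sigma$ be either $\mathbb C$ or a closed region bounded by finitely many disjoint Lipschitz Jordan curves. Put $Q_n=Q$ on $\Sigma$ and $Q_n=+\infty$ elsewhere. Let $\sigma$ be the equilibrium measure of $Q$ on $\Sigma$ and let $S$ be its support. Assume that the logarithmic potential of $\sigma$ is Hölder continuous.

**Theorem C.** *Suppose that, near $p\in\partial S$, the set $S$ is the closed region on one side of a $C^{1,\alpha}$ arc. Let $\mathbf n$ be the unit normal at $p$ pointing into $S$.*

*(i) Suppose that near $p$ we have $Q\in C^{2,\alpha}$, $\Delta Q>0$ and $d\sigma=\pi^{-1}\Delta Q\,\mathbf 1_S\,d^2\zeta$. Then the ensemble converges at $\big(p,-i\mathbf n/\sqrt{n\Delta Q(p)}\big)$ to the edge model with $q(y)=2y^2$ and*

* *$Y=\mathbb R$, if $p$ is interior to $\Sigma$ (soft edge);*
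* *$Y=(0,\infty)$, if $\Sigma=S$ near $p$ (soft/hard edge).*

*(ii) Suppose that near $p$ we have $\Sigma=S$, and $\sigma$ is the sum of a bounded area density and a measure $\rho\,ds$ on $\partial S$, with $\rho>0$ Hölder continuous. Then the ensemble converges at $\big(p,-i\mathbf n/(2\pi\rho(p)n)\big)$ to the band model with $a=\frac12$, $W=0$ and $Y=(0,\infty)$ (hard edge).*

The soft edge model is the error function kernel, with intensity $\frac1{2\pi}\operatorname{erfc}(-\sqrt2\,y)$. The hard edge model has correlation kernel $\frac1\pi\int_0^1te^{it(z-\bar w)}dt$ on the upper half-plane.

If $\Sigma=\mathbb C$, the formula for $\sigma$ in (i) holds globally [HM], so the Hölder assumption on the potential is automatic. The same is true if $\Sigma$ is the free droplet.

The hypotheses of (ii) hold when one removes from the interior of the free droplet a relatively compact $C^{1,\alpha}$ domain on which $\Delta Q>0$. Indeed, the potential is then replaced in the hole by its harmonic extension. So $\rho$ is Hölder by Kellogg's theorem and positive by Hopf's lemma.

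### 2.5 The local criterion

Fix $A\ge1$ and $\beta\in(0,\frac12)$, and put $R=n^\beta$. All other data may depend on $n$. Let $\sigma$ be a probability measure on $\{|\zeta|\le A\}$, and put
$$U(\zeta)=\int\log|\zeta-\eta|\,d\sigma(\eta)+\text{const},\qquad W_n=n(Q_n-2U).$$

**(G) Global bounds.** We have $|U(\zeta)-U(\eta)|\le A|\zeta-\eta|^{1/A}$ for $|\zeta-\eta|\le1$, and $W_n\ge-A\log n$ on $\mathbb C$. Also
$$\int_{D(\zeta,r)}e^{-W_n}\,d^2\eta\ge r^A\qquad(\zeta\in\operatorname{supp}\sigma,\ 0<r\le1/n).$$

**(M) The model.** We have $W\ge-A$, and $W\le A$ on some interval of length $1/A$ contained in $Y\cap[-A,A]$. In the band case, $1/A\le a\le A$.

**(L) Local approximation.** We have $|p|\le A$ and $n^{-A}\le|\ell|\le1/R$. There is a polynomial $h$ such that, for $|z|\le R$,
$$|nU(p+\ell z)-\phi(y)-\operatorname{Re}h(z)|\le A/R,$$
$$e^{-A/R}\mathbf 1_{Y^-}(y)\le e^{W(y)-W_n(p+\ell z)}\le e^{A/R}\mathbf 1_{Y^+}(y).$$
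Here $Y^\pm=(b_1\mp A/R,\ b_2\pm A/R)$.

**Theorem D.** *Under (G), (M) and (L), the ensemble converges at $(p,\ell)$ to the model, with $c=\beta/64$. Moreover, for $|w|\le n^c$,*
$$\int_{|z|>R}|k_n(z,w)|^2\,d\nu_n(z)\le Cn^{-c}k_n(w,w). \tag{4}$$
*The estimates hold for $n\ge n_0$, where $C$ and $n_0$ depend only on $A$ and $\beta$.*

I have not tried to optimise $c$.

## 3. Proof of Theorem D

In this section constants depend only on $A$ and $\beta$, and $n$ is large. Put
$$T=n^{\beta/64},\qquad \theta=T^{-4},\qquad L=T^8,\qquad \delta=T^{-32},\qquad \kappa=\frac{\delta}{2R}.$$
Thus $R=T^{64}$ and $\delta R=T^{32}$. Let $\mathcal A=\{R/2\le|z|\le R\}$. We have $|e^{-\kappa z^2}|=e^{2\kappa y^2-\kappa|z|^2}$, and $2\kappa y^2\le\delta|y|$ for $|y|\le R$. Hence
$$|e^{-\kappa z^2}|\le e^{\kappa y^2}\ \text{ on }\mathbb C,\qquad |e^{-\kappa z^2}|\le e^{\delta|y|-\delta R/8}\ \text{ on }\mathcal A. \tag{5}$$

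By (L), on $\{|z|\le R\}$,
$$e^{-3A/R-q(y)}\mathbf 1_{Y^-}(y)\,d^2z\le d\nu_n\le e^{3A/R-q(y)}\mathbf 1_{Y^+}(y)\,d^2z. \tag{6}$$
This is the required statement about $\nu_n$. It remains to prove (2) and (4).

### 3.1 Bounds up to a power of $n$

**Lemma 1.** *We have $K_n(\zeta,\zeta)\le n^Ce^{2nU(\zeta)}$ on $\mathbb C$, and $K_n(\zeta,\zeta)\ge n^{-C}e^{2nU(\zeta)}$ for $|\zeta|\le A+1$.*

The two halves are the standard Bernstein–Markov and Hörmander–Bombieri arguments.

*Proof.* We may take the constant in $U$ to be zero. Then $e^{2U}\asymp1+|\zeta|^2$. Put $r=(An)^{-A}$, so that $n|U(\zeta)-U(\eta)|\le1$ whenever $|\zeta-\eta|\le r$.

*Upper bound.* Let $0\ne P\in\mathcal P_n$. The function $|P|e^{-nU}$ is continuous, vanishes at infinity, and has a subharmonic logarithm off $\operatorname{supp}\sigma$. So it attains its maximum at some $\zeta_1\in\operatorname{supp}\sigma$. Then $|P|\le e|P(\zeta_1)|$ on $D(\zeta_1,r)$. By the Schwarz lemma, $|P|\ge|P(\zeta_1)|/2$ on $D(\zeta_1,r/8)$. Now (G) gives
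$$\int|P|^2e^{-nQ_n}\ge(2e)^{-2}(r/8)^A\max_{\mathbb C}|P|^2e^{-2nU},$$
which proves the upper bound.

*Lower bound.* We use Hörmander's theorem [Hö, Theorem 4.4.2]: if $\psi$ is subharmonic on $\mathbb C$ and $\int|f|^2e^{-\psi}<\infty$, then $\bar\partial u=f$ has a solution with
$$\int|u|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le\int|f|^2e^{-\psi}.$$
Fix $|\zeta_0|\le A+1$. Take a smooth cutoff $\chi_0$ supported in $D(\zeta_0,r)$, equal to $1$ on $D(\zeta_0,r/2)$, with $|\nabla\chi_0|\le C/r$. Apply the theorem with
$$f=\bar\partial\chi_0,\qquad \psi=2(n-3)U+2\log|\zeta-\zeta_0|.$$
The right side is at most $Cr^{-2}e^{-2nU(\zeta_0)}$.

The function $P=\chi_0-u$ is entire. Since $e^{-\psi}$ is not integrable at $\zeta_0$, we have $P(\zeta_0)=1$. Since $e^{-2nU}\le Ce^{-\psi}(1+|\zeta|^2)^{-2}$,
$$\int|P|^2e^{-2nU}\le n^Ce^{-2nU(\zeta_0)}.$$
Finiteness of this integral forces $P\in\mathcal P_n$. Finally $e^{-nQ_n}\le n^Ae^{-2nU}$, and the lower bound follows. ∎

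By (L), Lemma 1 gives
$$n^{-C}e^{2\phi(y)}\le k_n(z,z)\le n^Ce^{2\phi(y)},\qquad|z|\le R. \tag{7}$$

### 3.2 A transfer lemma

Fix a smooth $\chi$ supported in $\{|z|<R\}$, with $0\le\chi\le1$, $\chi=1$ on $\{|z|\le R/2\}$ and $|\nabla\chi|\le C/R$.

**Lemma 2.** *Let $H\subset L^2(\nu)$ be a Hilbert space of entire functions with a continuous reproducing kernel $\mathsf k$ that is positive on the diagonal. Assume:*

(∗) *every entire $G$ with $G(z)=O\big(\sqrt{\mathsf k(z,z)}/(1+|z|)\big)$ belongs to $H$.*

*Let $F$ be entire with $|F(z)|\le\varepsilon\sqrt{\mathsf k(z,z)}$ on $\mathcal A$. Then there is $G\in H$ such that*
$$|G(z)-\chi(z)F(z)|\le C\varepsilon\sqrt{\mathsf k(z,z)}\ \text{ on }\mathbb C,\qquad\|G-\chi F\|_{L^2(\nu)}\le C\varepsilon\sqrt N.$$
*Here $N=\int\mathsf k(z,z)(1+|z|/R)^{-2}d\nu$, and $C$ is absolute.*

*Proof.* We use a weighted Cauchy kernel in the spirit of Berndtsson and Andersson [BA]. Set
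$$E(z)=\frac1\pi\int_{\mathcal A}\frac{\mathsf k(z,u)}{\mathsf k(u,u)}\,\frac{F(u)\,\bar\partial\chi(u)}{z-u}\,d^2u .$$
The function $\big(\mathsf k(z,u)/\mathsf k(u,u)-1\big)/(z-u)$ is entire in $z$. So $E$ differs from the Cauchy transform of $F\bar\partial\chi$ by an entire function, and $G=\chi F-E$ is entire. Since $|\mathsf k(z,u)|^2\le\mathsf k(z,z)\mathsf k(u,u)$,
$$|E(z)|\le\varepsilon\sqrt{\mathsf k(z,z)}\;\frac CR\int_{\mathcal A}\frac{d^2u}{|z-u|}\le\frac{C\varepsilon\sqrt{\mathsf k(z,z)}}{1+|z|/R}.$$
This gives both estimates. Since $\chi F$ has compact support, (∗) gives $G\in H$. ∎

We apply the lemma to two kinds of spaces.

*The space $H_n$.* Property (∗) holds by Liouville's theorem, and $N\le\int k_n(z,z)\,d\nu_n=n$.

*Paley–Wiener spaces.* Let $J$ be a compact interval and $\lambda\neq0$ a finite, compactly supported positive measure on $\mathbb R$. Put $M_\lambda(\xi)=\int e^{2\xi y}d\lambda(y)$. Consider the functions $f(z)=\int_Je^{-i\xi z}g(\xi)\,d\xi$ with $g\in L^2(J)$. By Plancherel's theorem,
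$$\iint|f|^2\,dx\,d\lambda(y)=2\pi\int_J|g|^2M_\lambda\,d\xi.$$
So these functions form a Hilbert space with reproducing kernel
$$k_{J,\lambda}(z,w)=\frac1{2\pi}\int_J\frac{e^{-i\xi(z-\bar w)}}{M_\lambda(\xi)}\,d\xi .$$
A function $G$ as in (∗) is square integrable on $\mathbb R$ and is $O(\exp\max_{\xi\in J}\xi y)$. Hence (∗) follows from the Paley–Wiener theorem. Since $\int k_{J,\lambda}(z,z)\,d\lambda(y)=|J|/2\pi$, we have $N\le R|J|/\pi$.

### 3.3 Two approximations of the model

Define
$$d\lambda_0=e^{3A/R+2\kappa y^2-q}\,\mathbf 1_{Y^+\cap[-R,R]}\,dy,\qquad d\lambda_1=e^{-3A/R-2\kappa y^2-q}\,\mathbf 1_{Y^-\cap[-L,L]}\,dy .$$
Define intervals $J_0\subset J_1$ as follows.

* Band case: $J_0=[-a+\theta,\ a-\theta]$ and $J_1=[-a-2\delta,\ a+2\delta]$.
* Edge case: $J_0=[\theta,\ L-\theta]$ and $J_1=[-2\delta,\ 2R+2\delta]$.

Write $M_j=M_{\lambda_j}$ and $k^j=k_{J_j,\lambda_j}$ for $j=0,1$.

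**Lemma 3.** *For $|z|,|w|\le T$ and $j=0,1$,*
$$|k^j(z,w)-k(z,w)|\le CT^{-2}\sqrt{k(z,z)k(w,w)}. \tag{8}$$
*For $|y|\le R$,*
$$k^0(z,z)\le e^{L^2}e^{2\phi(y)-2\delta|y|},\qquad k^1(z,z)\ge n^{-C}e^{2\phi(y)+2\delta|y|}. \tag{9}$$

*Proof.* We use $q\ge2\phi-A$ throughout. We first record three facts.

(a) $M,M_0,M_1\ge1/C$ for $|\xi|\le A+1$. This follows from (M).

(b) For $\xi\in I$ and all real $t$, we have $M(\xi)\ge1/C$ and $e^{2\xi t-q(t)}\le CM(\xi)$. In the band case this follows from (a). In the edge case, $e^{2\xi t-q(t)}\le e^{A+\xi^2/2}$, while
$$M(\xi)\ge\int_A^\infty e^{2\xi t-2t^2}dt\ge e^{\xi^2/2}/C.$$

(c) $M(\xi)\le C/\operatorname{dist}(\xi,\partial I)$ for $\xi\in I$ with $|\xi|\le A$. This follows by integrating $e^{A+2\xi t-2\phi(t)}$.

*A lower bound for $k$.* Let $\phi_0(y)=a|y|$ in the band case and $\phi_0=0$ in the edge case. Let $|y|\le T$. Restrict (1) to those $\xi$ within $1/T$ of $\partial I$ and use (c). This gives
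$$k(z,z)\ge C^{-1}T^{-2}e^{2\phi_0(y)}.$$

*Frequencies in $J_0$.* For $\xi\in J_0$ and $|t|\ge L$ we have $e^{2\xi t-q(t)}\le e^{A-2\theta|t|}$. Also $2\kappa t^2\le\theta|t|$ for $|t|\le R$. So the range $|t|\ge L$ contributes at most $C\theta^{-1}e^{-\theta L}$ to $M$ and to $M_j$.

On $[-L,L]$ the integrands of $M$ and $M_j$ differ by a factor $1+O(1/R)$. Their domains there differ by a set of length $O(1/R)$. By (b), it follows that $M_j=M\,(1+O(1/R))$ on $J_0$.

*Frequencies outside $J_0$.* By (a), frequencies within $\theta$ of $\partial I$ contribute at most $C\theta e^{2\phi_0(y)}$ to $k(z,z)$ and to $k^1(z,z)$.

In the edge case there remains the range $\xi\ge L-\theta$. Integrating over $t\in[L/4,L/4+1]$ shows that $M,M_1\ge\frac12e^{\xi L/4}$ there. Since $|y|\le T=L^{1/8}$, this range contributes at most $C\theta$.

Since $\theta T^2=T^{-2}$, these estimates combine to
$$\int_{\mathbb R}e^{2\xi y}\Big|\frac{\mathbf 1_{J_j}}{M_j}-\frac{\mathbf 1_I}M\Big|\,d\xi\le CT^{-2}k(z,z),\qquad|y|\le T.$$
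The Cauchy–Schwarz inequality gives (8).

*Proof of (9).* For $\xi\in J_0$ we have $\xi y+\delta|y|\le\phi(y)+L^2/4$ and $M_0(\xi)\ge1/C$. This gives the bound on $k^0$.

For $k^1$, let $\xi_0$ be a subgradient of the convex function $\phi$ at $y$. Let $\xi=\xi_0+u\operatorname{sgn}y$ with $u\in[\delta,2\delta]$, where $\operatorname{sgn}0=1$. Then $\xi\in J_1$, and for $|t|\le L$,
$$\xi(t-y)\le\phi(t)-\phi(y)+2\delta L-\delta|y| .$$
Hence $e^{-2\xi y}M_1(\xi)\le CLe^{-2\phi(y)-2\delta|y|}$. Integrating the reciprocal over $u$ gives the bound on $k^1$. ∎

### 3.4 Conclusion

Put $\varepsilon=e^{-\delta R/16}$, which is smaller than every power of $1/n$. Fix $|w|\le T$ and let
$$f=k_n(\cdot,w)/\sqrt{k_n(w,w)}.$$
This is a unit vector in $H_n$, and $|f(z)|^2\le k_n(z,z)$.

*Upper bound.* Let $F_1=fe^{-\kappa z^2}$. By (5), (7) and (9), on $\mathcal A$,
$$|F_1(z)|\le n^Ce^{\phi(y)+\delta|y|-\delta R/8}\le\varepsilon\sqrt{k^1(z,z)} .$$
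By (5) and (6), $\iint|\chi F_1|^2\,dx\,d\lambda_1\le1$. Apply Lemma 2 in the space with kernel $k^1$. It gives $G_1$ of norm at most $1+C\varepsilon R$, and
$$|F_1(w)|\le|G_1(w)|+C\varepsilon\sqrt{k^1(w,w)}\le(1+C\varepsilon R)\sqrt{k^1(w,w)} .$$
Since $\kappa|w|^2\le T^{-2}$, (8) yields
$$k_n(w,w)\le(1+CT^{-2})\,k(w,w).$$

*Lower bound.* Let $F_0=e^{-\kappa z^2}k^0(\cdot,w)/\sqrt{k^0(w,w)}$. By (5), (9) and (7), on $\mathcal A$,
$$|F_0(z)|\le e^{L^2+\phi(y)-\delta R/8}\le\varepsilon\sqrt{k_n(z,z)},$$
because $L^2=T^{16}$ and $\delta R=T^{32}$. By (5) and (6), $\|\chi F_0\|_{L^2(\nu_n)}\le1$.

Apply Lemma 2 in $H_n$. It gives $G_0\in H_n$ with $\|G_0-\chi F_0\|\le C\varepsilon\sqrt n$. By (8) and the upper bound just proved,
$$\|G_0\|\le1+T^{-2},\qquad G_0(w)=\sqrt{k(w,w)}\,(1+O(T^{-2})).$$
Since $k_n(w,w)\ge|G_0(w)|^2/\|G_0\|^2$, we conclude that
$$k_n(w,w)=k(w,w)(1+O(T^{-2})),\qquad |w|\le T.$$

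*Off the diagonal.* By the reproducing property,
$$\|f-G_0\|^2=1+\|G_0\|^2-\frac{2\operatorname{Re}G_0(w)}{\sqrt{k_n(w,w)}}\le CT^{-2}.$$
Therefore, for $|z|\le T$,
$$|f(z)-F_0(z)|\le|f(z)-G_0(z)|+|G_0(z)-F_0(z)|\le CT^{-1}\sqrt{k(z,z)} .$$
Multiplying by $\sqrt{k_n(w,w)}$ and using (8) gives (2).

Finally, $\|f-\chi F_0\|\le C/T$, and $\chi$ vanishes for $|z|>R$. This gives (4). ∎

## 4. Proofs of Theorems A and C

We use three classical facts about logarithmic potentials.

* **(P1)** The potential of a bounded, compactly supported area density is $C^{1,\alpha}$ for every $\alpha<1$.
* **(P2)** Let $\rho$ be $C^\alpha$ on a $C^{1,\alpha}$ arc. Then $\int\log|\zeta-s|\rho(s)\,ds$ is continuous. Away from the endpoints it is $C^{1,\alpha}$ up to the arc from each side, and its normal derivative jumps by $2\pi\rho$. This is the Plemelj–Privalov theorem [Mu, Chapter 2].
* **(P3)** If $\Omega$ is a bounded $C^{1,\alpha}$ domain and $f\in C^\alpha(\overline\Omega)$, then the potential of $f\mathbf 1_\Omega$ is in $C^{2,\alpha}(\overline\Omega)$ [V, Theorem 1.32].

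Suppose that, near $p$, the measure $\sigma$ is $\rho\,ds$ on a $C^{1,\alpha}$ arc through $p$, plus a bounded area density. Expand $U$ to first order on each side of the arc, using (P1) and (P2). For some $b\in\mathbb C$ this gives
$$U(p-i\mathbf nz)=U(p)+\operatorname{Re}(bz)+\pi\rho(p)|y|+O(|z|^{1+\alpha}). \tag{10}$$
The sign of $y$ can disagree with the side of the arc only where $|y|\le C|z|^{1+\alpha}$, and the error term absorbs this.

**Proof of Theorem A.** We verify the hypotheses of Theorem D, uniformly in $s$, with $\sigma=\rho\,ds$, $p=s$ and $\ell=-i\mathbf n(s)/n$.

By (P2), $U$ is Lipschitz. By (B2), $W_n\ge-C$. By (B1), $W_n\le C$ within distance $\gamma/(2n)$ of $\Gamma$. So (G) holds, and (M) is immediate.

Let $|z|\le R=n^\beta$. By (10),
$$nU(s+\ell z)=\operatorname{Re}h(z)+a(s)|y|+O(R^2n^{-\alpha})$$
with $h$ affine. Since $\Gamma$ is $C^2$, we can write $s+\ell z=s'+y'\mathbf n(s')/n$ with $|s'-s|\le CR/n$ and $|y'-y|\le CR^2/n$. By the Hölder conditions in (B1), there are $C,\gamma'>0$, independent of $\beta$, such that
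$$W(s',y')-W(s,y)=O(R^Cn^{-\gamma'}).$$
The same bound holds for $b_i(s')-b_i(s)$ when $b_i$ is finite. So (L) holds if $\beta$ is small enough, and Theorem D applies.

Formula (3) follows from (2) at $z=w=iy$, using (B1) directly for the weight at that point. ∎

**Proof of Theorem C.** Choose the constant in $U$ so that $u=Q-2U$ is nonnegative on $\Sigma$ and zero on $S$. These are the Frostman conditions [ST, Theorem I.1.3], and continuity removes the exceptional sets. Then $W_n=nu$ on $\Sigma$, and $W_n=+\infty$ elsewhere.

Let $\alpha'$ be a Hölder exponent of $U$. For $\zeta\in S$ and $r\le1/n$ we have $W_n\le C$ on $\Sigma\cap D(\zeta,r^{1/\alpha'})$. This set has area at least $r^{2/\alpha'}/C$. So (G) holds. Condition (M) is clear.

In both parts, the rescaled boundary of $S$ within $\{|z|\le R\}$ lies in the strip $|y|\le C|\ell|^\alpha R^2$. So the indicator functions in (L) are correct for small $\beta$.

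(ii) Near $p$ we have $W_n=0$ on $\Sigma$. The first inequality in (L), with $a=\frac12$, follows from (10).

(i) Take a small $C^{1,\alpha}$ domain $\Omega$ that coincides with $\mathbb C\setminus S$ near $p$. Near $p$ we have $\Delta u=\Delta Q\,\mathbf 1_\Omega$. By (P1) and (P3), $u$ is $C^1$ near $p$, and $C^{2,\alpha}$ in $\overline\Omega$ near $p$.

Since $u=0$ on $S$, both $u$ and $\nabla u$ vanish along $\partial S$ near $p$. The one-sided Hessian at $p$ therefore annihilates the tangent vector, and its trace is $4\Delta Q(p)$. As in (10), we obtain
$$u(p-i\mathbf nz)=2\Delta Q(p)\min(y,0)^2+O(|z|^{2+\alpha}).$$
Take $\ell=-i\mathbf n/\sqrt{n\Delta Q(p)}$. For $|z|\le R$, this formula and Taylor's formula for $Q$ give
$$nu(p+\ell z)=2\min(y,0)^2+O(R^3n^{-\alpha/2}),$$
$$nQ(p+\ell z)=2y^2+2\operatorname{Re}h(z)+O(R^3n^{-\alpha/2}),$$
with $h$ a polynomial of degree at most two. Subtracting,
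$$nU(p+\ell z)=y_+^2+\operatorname{Re}h(z)+O(R^3n^{-\alpha/2}).$$
So (L) holds for small $\beta$, with $W(y)=2\min(y,0)^2$.

In both parts, Theorem D completes the proof. ∎

## 5. Proof of Theorem B

**Step 1: distant particles.** Let $N_n=\{\zeta:\operatorname{dist}(\zeta,\Gamma)\le n^{c-1}\}$. By Lemma 1 and (B2),
$$\mathbf R_n(\zeta)\le n^C(1+\operatorname{dist}(\zeta,\Gamma))^{-n/C}.$$
The integral of the right side over $\mathbb C\setminus N_n$ tends to zero. So we may restrict the process to $N_n$.

On $N_n$ we have $d^2\zeta=(1+o(1))\,ds\,dy/n$. By (3), the intensity in the coordinates $(s,y)$ is, uniformly,
$$(1+o(1))\,n\,\mathcal R(s,y)\,ds\,dy. \tag{11}$$

**Step 2: Poisson approximation.** Let $E_n\subset N_n$ be Borel sets such that the projection of $\mathbf 1_{E_n}\mathbf R_n\,d^2\zeta$ to $\Gamma$ has density $O(1)$. We claim that, for measurable $0\le g_n\le\mathbf 1_{E_n}$,
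$$\mathbb E\prod_j(1-g_n(\zeta_j))=\exp\Big(-\int g_n\mathbf R_n\,d^2\zeta+o(1)\Big). \tag{12}$$

Let $\eta=s+y\mathbf n(s)/n\in E_n$. Apply (4) with $p=s$ and $w=iy$. Since $\beta<\frac12$,
$$\int_{|\zeta-\eta|>n^{-1/2}}|\mathbf K_n(\zeta,\eta)|^2\,d^2\zeta\le Cn^{-c}\,\mathbf R_n(\eta).$$
On $E_n\cap D(\eta,n^{-1/2})$ we use $|\mathbf K_n(\zeta,\eta)|^2\le\mathbf R_n(\zeta)\mathbf R_n(\eta)$. By the assumption on $E_n$, the integral over this set is at most $Cn^{-1/2}\mathbf R_n(\eta)$. Hence $\iint_{E_n\times E_n}|\mathbf K_n|^2\to0$.

The eigenvalues $\mu_i\ge0$ of the operator $\sqrt{g_n}\,\mathbf K_n\sqrt{g_n}$ therefore satisfy $\sum\mu_i=\int g_n\mathbf R_n$ and $\sum\mu_i^2\to0$. The left side of (12) equals $\prod(1-\mu_i)$, so (12) follows.

**Step 3: the mean measures.** In case (iii), put $t=n(b_2(s)-y)$. For bounded $t$, (11) becomes
$$(1+o(1))\,\mathcal R(s,b_2(s)-)\,ds\,dt.$$

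In case (i), the bounds on $W$ in (B1) show that $M_s$, $1/M_s$ and $M_s'$ are uniformly bounded on $[-a(s),a(s)]$. Hence, as $y\to\infty$,
$$\mathcal R(s,y)=\frac{e^{-W(s,y)}}{2\pi}\int_0^{2a(s)}\frac{e^{-2\xi y}\,d\xi}{M_s(a(s)-\xi)}=\frac{e^{-W(s,y)}}{4\pi y\,M_s(a(s))}\,(1+O(1/y)).$$
Let $r\asymp\sqrt{\log n}$. By (11), the mean number of particles in $N_n$ with $y>m(s)+v(s)r$, per unit length of $\Gamma$, is
$$(1+o(1))\,2n\,\vartheta(s)\,r^{-2}e^{-r^2/2}, \tag{13}$$
uniformly in $s$ and $r$. For $r^2/2=\log n-\log\log n+t$, this tends to $\vartheta(s)e^{-t}$.

So in both cases the mean measures converge to the stated intensities. Take $E_n=N_n\cap\{t\ge t_0\}$ in case (i), and $E_n=\{0\le t\le t_0\}$ in case (iii). Then (12) gives convergence of the Laplace functionals, which proves (i) and (iii). Taking for $E_n$ the union of such sets for the two sides of $\Gamma$ gives joint convergence and independence.

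**Step 4: the farthest particle.** Define
$$r_0=\sqrt{2(\log n-\tau\log\log n+\log B+u)},\qquad r(s)=\frac{m_*+v_*r_0-m(s)}{v(s)} .$$
Then $r(s)\asymp\sqrt{\log n}$ uniformly. By (12) and (13), the probability in (ii) is $e^{-\Lambda_n}+o(1)$ once Step 2 is known to apply, where
$$\Lambda_n=(1+o(1))\,\frac{e^{-u}(\log n)^{\tau-1}}B\int_\Gamma\vartheta(s)\,\frac{r_0^2}{r(s)^2}\,e^{-(r(s)^2-r_0^2)/2}\,ds .$$
We show that $\Lambda_n\to e^{-u}$. In case 1 this is immediate. In the other cases let $x$ be signed arclength from $s_*$, and note that $(r^2-r_0^2)/2\ge r_0(r-r_0)$. The part of $\Gamma$ outside a fixed neighbourhood of $s_*$ contributes $O(e^{-r_0/C})$ to the integral, which is negligible.

*Case 2.* Put $x=X/\sqrt{r_0}$. Then $(r^2-r_0^2)/2$ tends to $|m_*''|X^2/(2v_*)$ and is at least $X^2/C$. By dominated convergence, the integral is asymptotic to
$$\vartheta_*\sqrt{\frac{2\pi v_*}{|m_*''|\,r_0}}.$$

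*Case 3.* Put $x=X/r_0$. Then $(r^2-r_0^2)/2$ tends to $|v_*''|X^2/(2v_*)-m_*'X/v_*$ and is at least $X^2/C-C|X|$. The integral is asymptotic to
$$\frac{\vartheta_*}{r_0}\sqrt{\frac{2\pi v_*}{|v_*''|}}\;\exp\frac{(m_*')^2}{2v_*|v_*''|}.$$

Since $r_0\sim\sqrt{2\log n}$, the stated values of $\tau$ and $B$ give $\Lambda_n\to e^{-u}$.

It remains to check that Step 2 applies. The lower bounds on the exponents show that the density (13) is $O((\log n)^{\tau-1})$, and we have just seen that its total mass is bounded. The proof of (12) then goes through with $Cn^{-1/2}$ replaced by $Cn^{-1/2}(\log n)^{\tau-1}$, which still tends to zero. This proves (ii). ∎

## References

[A] Y. Ameur, *Bulk universality of scaling limits for the almost Hermitian Coulomb gas*, arXiv:2610.25364.

[AB] Y. Ameur, S.-S. Byun, *Almost-Hermitian random matrices and bandlimited point processes*, Anal. Math. Phys. 13 (2023), 52.

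[BA] B. Berndtsson, M. Andersson, *Henkin–Ramirez formulas with weight factors*, Ann. Inst. Fourier 32 (1982).

[BS] S.-S. Byun, S.-M. Seo, *Random normal matrices in the almost-circular regime*, arXiv:2112.11353.

[CW] J. Cronvall, A. Wennman, *A direct approach to soft and hard edge universality for random normal matrices*, arXiv:2511.18628.

[FKS] Y. V. Fyodorov, B. A. Khoruzhenko, H.-J. Sommers, *Almost Hermitian random matrices: crossover from Wigner–Dyson to Ginibre eigenvalue statistics*, Phys. Rev. Lett. 79 (1997).

[HM] H. Hedenmalm, N. Makarov, *Coulomb gas ensembles and Laplacian growth*, Proc. London Math. Soc. 106 (2013).

[HW] H. Hedenmalm, A. Wennman, *Planar orthogonal polynomials and boundary universality in the random normal matrix model*, Acta Math. 227 (2021).

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

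[Hü] L. A. Hübner, *Asymptotics of weighted Bergman polynomials under finite regularity*, arXiv:2610.24693.

[LL] E. Levin, D. S. Lubinsky, *Universality limits in the bulk for varying measures*, Adv. Math. 219 (2008).

[Mu] N. I. Muskhelishvili, *Singular Integral Equations*, Noordhoff, 1953.

[N1] T. Nagao, *Two-dimensional Coulomb gas on an elliptic annulus*, arXiv:2404.11196.

[N2] T. Nagao, *Asymptotic correlation functions of Coulomb gases on an annulus*, arXiv:2603.26280.

[ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon, 1962.
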